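\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\def\op{\operatorname}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}

\title{Boundary Value Problems with Prescribed Nonlocality and the Filling Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

An elliptic boundary condition may treat each point of the boundary
separately, or it may involve all of them at once. Conditions of the first
kind exist only if the Atiyah--Bott obstruction \cite{AB} vanishes, and it
does not vanish for the Cauchy--Riemann, chiral Dirac or Hirzebruch operators.
Conditions of the second kind, defined by pseudodifferential projections as in
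the work of Seeley \cite{See} and Atiyah--Patodi--Singer \cite{APS}, exist for
every elliptic operator. Savin and Sternin \cite{SS} asked for a scale of
theories joining these two extremes. They built intermediate theories when the
boundary is a smooth fiber bundle, and found a necessary condition for an
operator to have a Fredholm problem in them. Behind this lies a question that
makes sense on any manifold: \textit{which points of the boundary does an
elliptic boundary condition have to connect?} We answer it here without any
assumption on the geometry of the boundary.

Let $D$ be an elliptic differential operator of any order on a compact
manifold $M$ with boundary $N$. We prescribe the permitted nonlocality by an
open symmetric neighborhood $R$ of the diagonal in $N\times N$, and look for
an elliptic boundary condition whose projection has Schwartz kernel supported
in $R$. The finite subsets of $N$ all of whose pairs lie in $R$ form a
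simplicial complex $|R|$. The Atiyah--Bott obstruction, viewed in the
$K$-homology of $N$, has an image
\[
o_R(D)\in K_1(|R|).
\]
We prove that \textit{the required boundary condition exists whenever}
$o_R(D)=0$. The operator $D$ is neither stabilized nor deformed: the projection
is obtained by adding a smooth kernel to the Calder\'on projection or, for a
Dirac operator, to the Atiyah--Patodi--Singer projection. This has an exact
converse once the support $S$ of the kernel is followed through several steps.
Let $S^k$ be the $k$-fold composition of $S$. Then $o_R(D)=0$ if and only if
for every $k$ the set $S^k$ can be confined to one fixed compact subset of
$R$. Moreover, $o_R(D)$ has finite order if and only if a direct sum of copies
of $D$ has an elliptic boundary condition with $S^m\subset R$, where
$m=[\dim M/2]$.

Given a metric on $N$, the sets $R=\{\op{dist}<r\}$ give a continuous passage
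from classical problems ($r\to0$) to Atiyah--Patodi--Singer problems
($r>\op{diam}N$). Let $\rho(D)$ be the infimum of those $r$ for which $D$ has
an elliptic boundary condition, given by an orthogonal projection, that
connects no two points farther apart than $r$. Let $r_\Z(D)$ and $r_\Q(D)$ be
the scales at which $o_R(D)$ becomes zero and becomes torsion. We obtain
\[
\frac1m\,r_\Q(D)\le\rho(D)\le r_\Z(D)\le C\rho(D),
\]
where $C$ depends only on the doubling constant of the metric. The numbers
$r_\Z$ and $r_\Q$ are $K$-theoretic versions of twice Gromov's filling radius
\cite{Gr}. For the Dirac operator one gets
$\rho(D)\ge\frac2m\op{FillRad}(N;\Q)$. If distances are measured in $M$, then
for \textit{every} elliptic operator $\rho(D)$ is at most twice the inradius
of $M$, and this is sharp in each even dimension. For the Cauchy--Riemann
operator in the unit disk, $\rho(D)$ is exactly $2\pi/3$ in arc length.

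Another choice of $R$ is a thin neighborhood of the fibers of an arbitrary
continuous map $f$ from $N$ onto a polyhedron. Boundary conditions supported in
all such neighborhoods exist if and only if $f$ kills the Atiyah--Bott class.
When $f$ is a smooth fibration, the class in question is the one found in
\cite{SS}.

The description of obstructions to boundary conditions by $K$-homology goes
back to Baum, Douglas and Taylor \cite{BDT}. See Savin \cite{Sa} for fibered
boundaries, and Engel and Lyko \cite{EL} for the cycles that a given nonlocal
condition defines on a quotient space. Our proofs of necessity adapt known
tools. The traces in Section~\ref{s5} are of the kind used by Moscovici and Wu
\cite{MW}, Kitaev \cite{Ki}, Gorokhovsky and Moscovici \cite{GM}, and Ludewig
and Thiang \cite{LT}; Yu \cite{Yu} used the Chern character of exact idempotents
of finite propagation in a similar way. Wang, Xie, Yu and Zhu \cite{WXYZ}
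bounded the filling radius in positive scalar curvature by means of
quantitative $K$-theory, which works with approximate projections. The main new
point here is the existence theorem, where the projection must be exact,
orthogonal and pseudodifferential, must act in the given bundle, and must have
the prescribed support with no loss of scale. It borrows three ideas: the
embedding proof of the index theorem \cite{AS}, fragmentation as used for
diffeomorphism groups and quantum circuits, and Voiculescu's absorption theorem
\cite{Vo}. The first of these is carried out with the operators with
discontinuous symbols of \cite{SS}.

The first three sections deal with closed manifolds and end with the
construction of projections concentrated near the fibers of a map.
Section~\ref{s4} introduces the boundary value problems and proves the
existence theorem. The two converse theorems are in Section~\ref{s5}.
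Section~\ref{s6} contains the metric results and examples. Two technical proofs
are placed in the Appendix.

\section{Operator algebra}\label{s1}

In Sections \ref{s1}--\ref{s3} manifolds are closed and carry smooth densities,
and bundles are Hermitian. Pseudodifferential operators ($\psi$DO's) are
classical and of order zero unless stated otherwise. Throughout the paper a
\textit{projection} is an orthogonal projection; otherwise we say
\textit{idempotent}.

\begin{Def}
A \textit{controlled space} is a space $H=L^2(Z,E)$ together with a smooth
\textit{control map} $\phi:Z\to\R^p$. The components of $Z$ may have different
positive dimensions. A function $g\in C^\infty(\R^p)$ acts on $H$ as
multiplication by $g\circ\phi$. The \textit{propagation} of an operator between
controlled spaces is the maximum of $|\phi(z)-\phi'(z')|$ over the support of
its Schwartz kernel.
\end{Def}

Propagation is subadditive under composition. An operator has \textit{order}
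$l$ if it is bounded from $H^s$ to $H^{s-l}$ for all real $s$. We write
$A\equiv B$ if $A-B$ is smoothing.

\begin{Def}
An operator $A$ of order zero between controlled spaces is \textit{admissible}
if $[g,A]$ has order $-1$ for every $g\in C^\infty(\R^p)$, and $gAg'\equiv0$
whenever $g$ and $g'$ have disjoint supports.
\end{Def}

Sums, products and adjoints of admissible operators are admissible. So are all
$\psi$DO's, and all operators of order zero that commute with the functions
$g$. For an open set $O\subset\R^p$, let $\mathcal J_O$ consist of the
admissible $A$ such that $gA\equiv0$ for all $g\in C_c^\infty(O)$. Inserting a
cutoff equal to $1$ near $\op{supp}g$ shows that $\mathcal J_O$ is a two-sided
$*$-ideal.

\begin{Lem}\label{polar}
Let $P_1,P_2$ be admissible projections and let $A=P_2AP_1$ be admissible.
Suppose that $T=A^*A-P_1$ and $AA^*-P_2$ have order $-1$. Then the partial
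isometry $\op{pol}A$ in the polar decomposition of $A$ is admissible and has
the asymptotic expansion
\begin{equation}\label{pol}
\op{pol}A\sim\sum_{k\ge0}\binom{-1/2}{k}AT^k.
\end{equation}
Its initial and final projections differ from $P_1$ and $P_2$ by smoothing
operators of finite rank.
\end{Lem}

\begin{proof}
We have $\op{pol}A=A\,c(T)$, where $c(t)=(1+t)^{-1/2}$ for $t>-1$ and
$c(-1)=0$. Since $T$ is compact, $c$ is bounded on its spectrum. By Taylor's
formula, $c(T)$ differs from the sum of the first $2L$ terms of its series by
$T^Lc_L(T)T^L$, with $c_L(T)$ bounded in $L^2$. This remainder maps $H^{-L}$ to
$H^L$. As $L$ is arbitrary, we get \eqref{pol}, and admissibility follows term
by term. The kernel of $A$ in $\op{Im}P_1$ is the $(-1)$-eigenspace of $T$, so
it is finite-dimensional and consists of smooth sections. The same holds for
$A^*$.
\end{proof}

We use three consequences of \eqref{pol}. If $T\equiv0$, then
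$\op{pol}A\equiv A$. If $A$ and $P_1$ are $\psi$DO's, then so is $\op{pol}A$.
If $A$ and $A'$ satisfy the assumptions with the same $P_1,P_2$ and
$A-A'\in\mathcal J_O$, then $\op{pol}A-\op{pol}A'\in\mathcal J_O$.

\begin{Def}
Admissible projections are \textit{equivalent}, $P_1\sim P_2$, if there is an
admissible $v$ such that $v^*v-P_1$ and $vv^*-P_2$ have order $-1$. An
admissible projection is \textit{trivial} if it commutes with all the functions
$g$; it then has propagation zero.
\end{Def}

Replacing $v$ by $\op{pol}(P_2vP_1)$, we may assume that $v$ is a partial
isometry with $v^*v\equiv P_1$ and $vv^*\equiv P_2$. The relation $\sim$ is
transitive and respects direct sums, and $P\oplus(1-P)\sim1$.

If the control map takes values in a compact polyhedron $X$, the Toeplitz
operators $PgP$ define a class $[P]\in K_1(X)$, see \cite{BDF}. Equivalent
projections have the same class, and trivial projections have class zero. In
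particular, a pseudodifferential projection on $Z$ has a class in $K_1(Z)$. We
need the following form of Poincar\'e duality \cite{BD}. The class $[P]$ is the
image of the bundle $\op{Im}\sigma(P)$ under
\begin{equation}\label{PD}
K^0(S^*Z)\longrightarrow K^1_c(T^*Z)\simeq K_1(Z),
\end{equation}
where the first arrow is the coboundary map. Hence $[P]=0$ if and only if the
class of $\op{Im}\sigma(P)$ is pulled back from $Z$.

\section{Localization of projections}\label{s2}

Cutting off the kernel of a projection makes its propagation small but destroys
the identity $P^2=P$. In this section we achieve both at once for projections
that are stably equivalent to trivial ones. We begin with unitary operators.

\begin{Lem}\label{frag}
Let $G$ be admissible, with $G^*=-G$ and $G^3=-G$. For every $\eps>0$ there is
a unitary operator $U\equiv1+G+G^2$ of propagation less than $\eps$.
\end{Lem}

\begin{proof}
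1) For a real $\theta\in C^\infty(\R^p)$ put
\[
A(\theta)=1+(\sin\theta)G+(1-\cos\theta)G^2.
\]
For constant $\theta$ this is the unitary $e^{\theta G}$. Functions commute
with $G$ modulo order $-1$, so in general $A(\theta)$ is unitary modulo order
$-1$. The homotopy $A(t\theta)$ shows that its index is zero.

Consider the closed cubes of side $3\delta/2$ centered at the points $\delta a$,
$a\in\Z^p$, and color them by $a$ modulo $2$. There are $2^p$ colors, and cubes
of one color are disjoint. List the cubes that meet the image of the control
map, color by color, as $C_1,\dots,C_L$. Choose smooth functions $\chi_i$
supported in the interior of $C_i$, with sum $1$ on this image. Put
\[
V_i=\op{pol}A\bigl(\tfrac\pi2(\chi_1+\dots+\chi_i)\bigr).
\]
These operators have index zero and are unitary modulo smoothing operators.
Moreover $V_0=1$ and $V_L=1+G+G^2$.

2) By Lemma \ref{polar}, $V_iV_{i-1}^*-1\in\mathcal J_O$ with
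$O=\R^p\setminus\op{supp}\chi_i$. Take $\psi_i$ supported in $C_i$ and equal to
$1$ near $\op{supp}\chi_i$. Then
\[
V_iV_{i-1}^*\equiv A_i:=1+\psi_i(V_iV_{i-1}^*-1)\psi_i.
\]
The operator $A_i$ is the direct sum of an operator on sections over
$\phi^{-1}(C_i)$ and the identity on sections over the complement. The spaces
$\ker A_i$ and $\ker A_i^*$ have the same finite dimension and consist of
smooth sections in the first summand. Add an isometry between them to
$\op{pol}A_i$. This gives a unitary $U_i\equiv A_i$ of the same block form.

Now $U=U_L\cdots U_1\equiv V_L$. The product of the factors of one color is
block diagonal, so its propagation is at most the diameter of a cube. Thus $U$
has propagation at most $2^p\cdot\frac32\delta\sqrt p$, which is less than
$\eps$ for small $\delta$.
\end{proof}

Call a pseudodifferential projection $Q$ on $N$ \textit{nondegenerate} if there
is no $x\in N$ such that $\sigma(Q)$ is identically $0$ or identically $1$ on
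$S_x^*N$.

\begin{Lem}\label{packets}
Let $Q$ be nondegenerate. Every nonempty open subset of $N$ contains the
pairwise disjoint supports of smooth sections $e_k^\pm$, $k\ge1$, of unit
$L^2$-norm, such that:

a) each $C^s$-norm of $e^\pm_k$ grows at most polynomially in $k$;

b) $\langle u,e^\pm_k\rangle=O(k^{-\infty})$ for every smooth section $u$;

c) $Qe_k^+-e_k^+$ and $Qe_k^-$ are $O(k^{-\infty})$ in each $C^s$-norm.
\end{Lem}

This lemma is proved in the Appendix.

\begin{Theo}\label{t1}
Let $Q$ be a nondegenerate pseudodifferential projection in a controlled space
$H=L^2(N,E)$ with control map $\phi$. Let $H_\pm$ be controlled spaces whose
control maps take values in the open $\eps$-neighborhood of $\phi(N)$. Suppose
that $Q\oplus1_{H_+}$ is equivalent to a trivial projection $P_0$ in $H_-$.
Then there is a projection $P\equiv Q$ in $H$ of propagation less than $5\eps$.
\end{Theo}

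\begin{proof}
1) We first solve the problem in $\mathcal H=H\oplus H_+\oplus H_-$. Let
$v:H_-\to H\oplus H_+$ be an admissible partial isometry with $v^*v\equiv P_0$
and $vv^*\equiv Q\oplus1$. The operator $G=v-v^*$ on $\mathcal H$ satisfies the
assumptions of Lemma \ref{frag}, and $(1+G+G^2)v^*v=v$. Hence, for a suitable
unitary $U$, the projection
\[
\mathcal P=U(0\oplus0\oplus P_0)U^*=(Q\oplus1\oplus0)+\mathcal K
\]
has propagation less than $\eps$, and $\mathcal K$ is smoothing.

2) We now fit $H_\pm$ into $H$. Choose finitely many distinct points $x_a\in N$
such that the open $\eps$-balls $B_a$ about $\phi(x_a)$ cover the images of the
control maps of $H_\pm$. Take real $\psi_a\in C_c^\infty(B_a)$ with
$\sum\psi_a^2=1$ on these images. Take disjoint neighborhoods $O_a$ of the
$x_a$ with $\phi(\overline O_a)\subset B_a$, and sections $e^\pm_{a,k}$ in
$O_a$ as in Lemma \ref{packets}. Let $\Pi_\pm$ be the projection onto the
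closed span of all $e^\pm_{a,k}$, and let $\Pi_0=1-\Pi_+-\Pi_-$.

Let $w_k^\pm$ be an orthonormal eigenbasis of a Laplacian in $H_\pm$, ordered by
the eigenvalues. Define isometries $I_0:H\to H$ and $I_\pm:H_\pm\to H$ by
\[
I_0\Pi_0=\Pi_0,\qquad I_0e^\pm_{a,k}=e^\pm_{a,2k},\qquad
I_\pm u=\sum_{a,k}\langle\psi_au,w_k^\pm\rangle\,e^\pm_{a,2k-1}.
\]
Their images are mutually orthogonal, so $I=(I_0,I_+,I_-):\mathcal H\to H$ is
an isometry. Let $\Pi$ be the projection onto the closed span of the
$e^+_{a,2k-1}$, and put
\[
P=I\mathcal PI^*+(\Pi-I_+I_+^*).
\]
The two summands are projections with orthogonal images, so $P$ is a
projection. The operators $I$ and $\Pi$ have propagation less than $2\eps$.
Hence $P$ has propagation less than $5\eps$.

3) It remains to compare $P$ with $Q$. By a) and b) of Lemma \ref{packets}, the
operators $I$, $\Pi_\pm$ and $\Pi_0$ act continuously on smooth sections. In
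particular, $I\mathcal KI^*$ is smoothing. By a) and c) we have
$Q\Pi_+\equiv\Pi_+$ and $Q\Pi_-\equiv0$. Together with the adjoint relations
this gives $Q\equiv\Pi_0Q\Pi_0+\Pi_+$. Therefore
\[
P=I_0QI_0^*+\Pi+I\mathcal KI^*\equiv\Pi_0Q\Pi_0+I_0\Pi_+I_0^*+\Pi
=\Pi_0Q\Pi_0+\Pi_+\equiv Q.\qedhere
\]
\end{proof}

\begin{Rem}\label{index}
The relative index $\op{Tr}(P-Q)\in\Z$ can be given any value. Indeed, add to
$H_+$ and $H_-$ extra summands on which $\mathcal P$ equals $1$ and $0$. Keeping
$I$ fixed, change $\mathcal P$ on one of these summands by a smoothing
projection of finite rank and small support. The trace changes by plus or minus
this rank.
\end{Rem}

\section{Projections along the fibers of a map}\label{s3}

We next deduce the hypothesis of Theorem \ref{t1} from the vanishing of a
$K$-homology class.

\begin{Prop}\label{embed}
Let $N\subset W\subset\R^p$ be closed submanifolds, with $\dim W=\dim N+c$ and
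$c>0$. Let $Q$ be a pseudodifferential projection in $L^2(N,E)$, controlled by
the inclusion. If the image of $[Q]$ in $K_1(W)$ is zero, then there are
controlled spaces $H_\pm$, with control maps into $W$, such that
$Q\oplus1_{H_+}$ is equivalent to a trivial projection in $H_-$.
\end{Prop}

\begin{proof}
1) We recall the Bott operator on $\R^c$. Let $\Lambda^\pm$ be the even and odd
parts of $\Lambda^*\C^c$, and consider the unitary symbol
\[
(w\wedge)+(w\wedge)^*:\Lambda^+\to\Lambda^-,\qquad
w=\frac{y}{|y|}\sin\vartheta(|y|)+i\frac{\eta}{|\eta|}\cos\vartheta(|y|).
\]
Here $\vartheta$ increases from $0$ near the origin to $\pi/2$ for $|y|\ge1/4$.
Quantize it by an $O(c)$-invariant $\psi$DO that is the direct sum of an
operator on $\{|y|\le1/2\}$ and a unitary bundle map on the complement. By the
normalization property of the index \cite{AS}, its equivariant index is the
trivial one-dimensional representation. Pass to the polar part as in Lemma
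\ref{polar}. Then add an invariant isometry from the complement of a trivial
summand of the kernel onto the cokernel. We obtain an invariant $\psi$DO $b$ of
the same form, such that
\[
bb^*=1,\qquad b^*b=1-\langle\,\cdot\,,e\rangle e,
\]
where $e$ is an invariant smooth section of unit norm supported in
$\{|y|\le1/2\}$.

2) Identify a neighborhood of $N$ in $W$ with the tube $\{|y|<3\}$ in the normal
bundle $\nu$. We use local coordinates $(x,y)$ given by orthonormal frames of
$\nu$, with dual coordinates $(\xi,\eta)$, and the density $dx\,dy$. Choose a
bundle $E'$ on $N$ such that $(E\otimes\Lambda^-\nu)\oplus E'$ is trivial, and
let $\mathcal E^\pm$ be the lift of $(E\otimes\Lambda^\pm\nu)\oplus E'$ to the
tube. By invariance, $(1\otimes b)\oplus1$ is a well-defined family of operators
in the fibers, which we again denote by $b$. For $|y|>1/2$ it is a bundle
isomorphism. So both $\mathcal E^\pm$ extend to $W$ as trivial bundles outside
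the tube, and $b$ extends by the identity.

On $\mathcal E=\mathcal E^+\oplus\mathcal E^-$ put
\[
\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&b^*\\b&0\end{pmatrix},\qquad J=i\gamma\beta,
\]
and define an isometry $\iota:L^2(N,E)\to L^2(W,\mathcal E)$ by
$\iota u=u\otimes e$. The operators $J$ and $\iota$ have order zero, and
\[
J^*=J,\qquad J^2=1-\iota\iota^*,\qquad J\iota=0.
\]
As the control map on $W$ take a smooth map $h:W\to W$, homotopic to the
identity, that collapses each normal disk $\{|y|\le1\}$ to its center. Then $J$
and $\iota$ commute with the functions $g$. Thus they are admissible, and
$P_J=(J^2+J)/2$ is a trivial projection.

3) Let $\varphi(x,\xi)=2\sigma(Q)-1$. It acts on $\mathcal E$ through the factor
$E$, and as the identity on the copies of $E'$. The symbol $\sigma(\beta)$ is
smooth on $S^*W$ outside the compact set $\Sigma=\{|y|\le1,\ \eta=0\}$. Extend
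$\varphi$ from $\{\eta=0\}$ to a neighborhood of $\Sigma$ by means of a linear
projection of the cotangent bundle onto this subbundle. Choose a smooth function
$\tau$ on $S^*W$ equal to $0$ near $\Sigma$ and to $\pi/2$ outside a compact
subset of that neighborhood. Then
\[
a=\varphi\gamma\cos\tau+\sigma(\beta)\sin\tau
\]
is a smooth self-adjoint symbol on $S^*W$ with $a^2=1$. Regard its restriction
$a_0(x,y,\xi)$ to $\eta=0$ as a multiplication operator in the fiber. It equals
$\varphi\gamma$ for $|y|\le1$, and $J$ is a bundle map for $|y|>1/2$. Hence
\begin{equation}\label{symb}
a\,\sigma(J)=-\sigma(J)\,a,\qquad a_0J=-Ja_0,\qquad a_0\iota=\iota\varphi.
\end{equation}
Let $Q_W$ be a pseudodifferential projection with symbol $(1+a)/2$. In the
language of \cite{SS}, \eqref{symb} consists of identities between principal
symbols and between operator symbols. They imply that
\begin{equation}\label{comp}
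Q_WJ=J(1-Q_W),\qquad Q_W\iota=\iota Q\qquad\text{modulo order }-1.
\end{equation}
A direct proof of this instance of their composition formula is given in the
Appendix.

Consider the admissible operator
\[
v=(\iota Q,\ \sqrt2\,Q_WP_J):L^2(N,E)\oplus L^2(W,\mathcal E)\to L^2(W,\mathcal E).
\]
Modulo order $-1$, \eqref{comp} and the identities $JP_J=P_JJ=P_J$ give
\[
2P_JQ_WP_J=P_J,\qquad \iota^*Q_WP_J=0,\qquad Q_WJQ_W=0.
\]
Therefore $v^*v=Q\oplus P_J$ and $vv^*=Q_W(\iota\iota^*+J^2+J)Q_W=Q_W$ modulo
order $-1$. Thus $Q\oplus P_J\sim Q_W$.

4) It follows that $h_*[Q_W]=0$ in $K_1(W)$. Since $h$ is homotopic to the
identity, $[Q_W]=0$. By \eqref{PD} there are bundles $F,F'$ on $W$ and a unitary
isomorphism $\op{Im}\sigma(Q_W)\oplus F'\simeq F$ over $S^*W$. Quantizing it, we
get $Q_W\oplus1_{F'}\sim1_F$. Adding $1-P_J$ to both sides gives
\[
Q\oplus1_{\mathcal E\oplus F'}\sim1_F\oplus(1-P_J),
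\]
and the projection on the right is trivial.
\end{proof}

\begin{Theo}\label{t2}
Let $f:N\to X$ be a continuous map onto a compact polyhedron in Euclidean space.
Let $Q$ be a nondegenerate pseudodifferential projection on $N$ with $f_*[Q]=0$
in $K_1(X)$. Then for every $\eps>0$ there is a projection $P\equiv Q$ whose
kernel is supported in $\{(x,x'):|f(x)-f(x')|<\eps\}$.
\end{Theo}

\begin{proof}
We may assume that $X\subset\R^{p-1}$ with $p-1>2\dim N$. Put $\delta=\eps/24$.
Choose a smooth function $g<\delta^2$ on $\R^{p-1}$ that is positive on $X$,
negative outside the open $\delta$-neighborhood of $X$, and has $0$ as a regular
value. Then
\[
W=\{(z,t)\in\R^p:\ t^2=g(z)\}
\]
is a closed manifold in the open $2\delta$-neighborhood of $X$. The map
$(f,\sqrt{g\circ f}):N\to W$ factors through $X$, so it kills $[Q]$. Approximate
it by a homotopic smooth embedding $f_1$ with $|f_1-f|<2\delta$. Since $f$ is
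onto, $W$ lies in the open $4\delta$-neighborhood of $f_1(N)$. Proposition
\ref{embed} and Theorem \ref{t1} give a projection $P\equiv Q$ of propagation
less than $20\delta$ with respect to $f_1$. On the support of its kernel,
$|f(x)-f(x')|<24\delta=\eps$.
\end{proof}

\section{Boundary value problems with prescribed support}\label{s4}

{\bf 1. Main definitions.} Let $M$ be a compact manifold with boundary $N$ of
dimension $n\ge1$, and put $m=[(n+1)/2]$. Let
\[
D:C^\infty(M,E)\longrightarrow C^\infty(M,F)
\]
be an elliptic differential operator of order $\mu\ge1$. Denote by $ju$ the
Cauchy data $\bigl(\Lambda_k(-i\partial_t)^ku|_N\bigr)_{0\le k<\mu}$, where $t$
is a normal coordinate, $\Lambda_0=1$, and $\Lambda_k$ is a $\psi$DO of order
$-k$ with principal symbol $|\xi|^{-k}$. The kernels of the $\Lambda_k$ can be
supported as close to the diagonal as we wish. We consider the problems
\begin{equation}\label{bvp}
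Du=u_1,\qquad Bju=u_2\in\op{Im}P.
\end{equation}
Here $P$ is a pseudodifferential idempotent in some bundle over $N$, and $B=PB$
is a $\psi$DO.

Let $L_+(D)$ be the bundle over $S^*N$ formed by the Cauchy data of the decaying
solutions of $\sigma(D)(x,0,\xi,-i\partial_t)u=0$ on $t\ge0$. The problem
\eqref{bvp} is \textit{elliptic} if $\sigma(B):L_+(D)\to\op{Im}\sigma(P)$ is an
isomorphism. This is equivalent to the Fredholm property of
\[
(D,Bj):H^s(M)\longrightarrow H^{s-\mu}(M)\oplus PH^{s-1/2}(N),\qquad s\ge\mu,
\]
see \cite{See,SSS}.

Fix a pseudodifferential projection $Q$ with $\op{Im}\sigma(Q)=L_+(D)$. One may
take the orthogonal Calder\'on projection or, for a Dirac operator, the
Atiyah--Patodi--Singer projection. If $P\equiv Q$, the problem with $B=P$ is
elliptic. The projection $Q$ is nondegenerate, because
\[
\dim L_+(x,\xi)+\dim L_+(x,-\xi)=\mu\op{rank}E.
\]
Put $o(D)=[Q]\in K_1(N)$. Up to sign, this class is Poincar\'e dual to the
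Atiyah--Bott obstruction $[\sigma(D)|_N]\in K_c^1(T^*N)$. It is the boundary of
a class in $K_0(M,N)$, so its image in $K_1(M)$ is zero; see \cite{BDT,Sa}. The
class of an idempotent is defined as that of the projection with the same image.
By \eqref{PD},
\begin{equation}\label{same}
[P]=o(D)\quad\text{for every elliptic problem \eqref{bvp}.}
\end{equation}

As in \cite{SS}, the type of a problem is determined by $P$.

\begin{Def}
The \textit{support} $S(P)$ of the problem \eqref{bvp} is the smallest closed
symmetric subset of $N\times N$ that contains the diagonal and the support of
the kernel of $P$. We write $S(P)^k$ for the set of pairs $(x_0,x_k)$ that are
joined by a chain $x_0,\dots,x_k$ with all $(x_{i-1},x_i)\in S(P)$.
\end{Def}

If $S(P)$ is the diagonal, then $P$ is a bundle map and the problem is
classical.

By a \textit{relation} we mean an open symmetric neighborhood $R$ of the
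diagonal in $N\times N$. Let $|R|$ be the simplicial complex with vertex set $N$
whose simplices are the finite sets with all pairs in $R$. Its $K$-homology is
the direct limit of the $K$-homology of its finite subcomplexes. Fix an
auxiliary Riemannian metric on $N$, and $\delta>0$ such that $R$ contains all
pairs at distance less than $2\delta$. Take a finite set $V\subset N$ and a
smooth partition of unity $\{\chi_v\}_{v\in V}$ with $\chi_v$ supported in the
open $\delta$-ball about $v$. This gives a map
\begin{equation}\label{kappa}
\kappa:N\longrightarrow|R|,\qquad\kappa(x)=\sum_v\chi_v(x)\,v.
\end{equation}
Any two such maps are linearly homotopic.

\begin{Def}
The \textit{obstruction} associated with $R$ is
$o_R(D)=\kappa_*o(D)\in K_1(|R|)$.
\end{Def}

{\bf 2. Existence theorem.}

\begin{Theo}\label{t3}
Suppose that $o_R(D)=0$. Then there is a compact set $C\subset R$ with the
following property: for every $k\ge1$ there is a projection $P\equiv Q$ with
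$S(P)^k\subset C$. In particular, $D$ has an elliptic boundary condition
$Pju=u_2$ supported in $R$.
\end{Theo}

\begin{proof}
The idea is to replace $\kappa$ by a surjection whose fibers are small in the
sense of $R$.

1) The complex $|R|$ is the directed union of the complexes $|R'|$ with
$\overline{R'}\subset R$. Hence $o_{R'}(D)=0$ for one of them. Construct
$\kappa:N\to|R'|$ as in \eqref{kappa}, with $\delta$ so small that $(x,x')\in R$
whenever $x$ and $x'$ are within $\delta$ of points $v$ and $v'$ with
$(v,v')\in R'$. The class $\kappa_*o(D)$ vanishes in a finite subcomplex
$X\supset\kappa(N)$. We may take $X$ to be the full subcomplex of $|R'|$ on a
finite set $V$. We may also assume that $\chi_v=1$ on a small ball $O_v$ about
each $v\in V$, since this changes $\kappa$ by a linear homotopy in $X$.

2) Let $X_v$ be the set of points of $X$ at which the barycentric coordinate of
$v$ is at least as large as all the others. These sets cover $X$. Each is a
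compact connected polyhedron, so by the Hahn--Mazurkiewicz theorem $X_v$ is the
image of a path $c_v:[0,1]\to X$ with $c_v(0)=v$. Let $\lambda_v$ be a compactly
supported continuous function from $O_v$ onto $[0,1]$. Define $f:N\to X$ to be
$c_v\circ\lambda_v$ on $O_v$ and $\kappa$ elsewhere. Then $f$ is continuous and
onto. Replacing $\lambda_v$ by $t\lambda_v$ gives a homotopy to $\kappa$, so
$f_*o(D)=0$.

3) For each $x\in N$ there is a vertex within $\delta$ of $x$ whose barycentric
coordinate at $f(x)$ is positive. So $f(x)=f(x')$ implies $(x,x')\in R$. Embed
$X$ in a Euclidean space. By compactness, the set
$C=\{|f(x)-f(x')|\le\eps\}$ lies in $R$ for some $\eps>0$. It remains to apply
Theorem \ref{t2} with $\eps/k$ in place of $\eps$.
\end{proof}

By Remark \ref{index} we can also arrange that $\op{Tr}(P-Q)=0$. The problems
defined by $P$ and $Q$ then have the same index. For a Dirac operator of product
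type near $N$, it is given by the Atiyah--Patodi--Singer formula.

\section{Topological obstruction}\label{s5}

We prove two converses of Theorem \ref{t3}. They are stated for projections and
idempotents on any closed manifold $N$, and apply to boundary value problems
through \eqref{same}.

\medskip
{\bf 1. Integral obstruction.}

\begin{Theo}\label{t4}
For every compact set $C\subset R$ there is a number $k$, depending only on $C$
and $R$, such that every pseudodifferential projection $P$ with
$S(P)^k\subset C$ satisfies $\kappa_*[P]=0$ in $K_1(|R|)$.
\end{Theo}

This follows from a quantitative statement, which we use again in
Section~\ref{s6}.

\begin{Prop}\label{cover}
Let $P$ be a pseudodifferential projection, $S=S(P)$, and $\ell\ge1$ an integer.
Let $V\subset N$ be finite and let closed sets $A_v\ni v$, $v\in V$, cover $N$.
Call $v$ and $w$ adjacent if $A_v\times A_w$ meets $S^{8\ell}$. Suppose that each
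$v$ is adjacent to at most $\ell$ points, itself included, and that
$A_v\times A_w\subset R$ for adjacent $v,w$. Then $\kappa_*[P]=0$ in $K_1(|R|)$.
\end{Prop}

To deduce the theorem, take a cover so fine that $A_v\times A_w\subset R$
whenever this product meets $C$. Put $\ell=|V|$ and $k=8\ell$.

\begin{proof}[Proof of Proposition \ref{cover}]
1) If $g$ is a real continuous function with $|g(x)-g(x')|\le\lambda$ on $S$,
then
\begin{equation}\label{bern}
\|[P,g]\|\le\lambda/2.
\end{equation}
It suffices to treat smooth $g$. The function
$t\mapsto e^{itg}(P-\frac12)e^{-itg}$ has norm $\frac12$. Its kernel is that of
$P-\frac12$ multiplied by $e^{it(g(x)-g(x'))}$, so its Fourier transform in $t$
is supported in $[-\lambda,\lambda]$. Now \eqref{bern} is Bernstein's inequality
for the derivative at $t=0$.

2) By compactness there is a closed symmetric neighborhood $\widetilde S$ of $S$
such that $\widetilde S^{8\ell}$ meets the same products $A_v\times A_w$ as
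$S^{8\ell}$. Let $A_v^i$ be the set of points that can be reached from $A_v$ in
$i$ steps of $\widetilde S$. It is closed and lies in the interior of
$A_v^{i+1}$. For $0\le i<2\ell$ choose a continuous function
$u_{v,i}:N\to[0,1]$ equal to $1$ on $A_v^{2i}$ and supported in $A_v^{2i+1}$.
Put
\[
h_v=\frac1{2\ell}\sum_iu_{v,i}.
\]
If $(x,x')\in S$ and $u_{v,i}(x)\ne u_{v,i}(x')$, then both points lie in
$A_v^{2i+2}$, where all the later functions equal $1$. Thus at most one summand
distinguishes $x$ from $x'$, and \eqref{bern} gives $\|[P,h_v]\|\le1/(4\ell)$.

The kernel of $[P,h_v]$ is supported in $A_v^{4\ell}\times A_v^{4\ell}$, and
$A_v^{4\ell}\cap A_w^{4\ell}=\emptyset$ unless $v$ and $w$ are adjacent. Color
$V$ with $\ell$ colors so that distinct adjacent points have different colors.
Consider $h=(h_v):N\to\R^V$ and the self-adjoint Clifford multiplication
$c(t)=\sum t_vc_v$, with $c(t)^2=|t|^2$. In the sum $\sum_v[P,h_v]\otimes c_v$
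the terms of one color act in mutually orthogonal subspaces. Therefore
\begin{equation}\label{quarter}
\|[P,c(h)]\|\le1/4.
\end{equation}

3) Let $X$ be the compact polyhedron of those $t\in[-1,2]^V$ for which
$\max t_v\ge2/3$ and the points $v$ with $t_v>1/3$ are pairwise adjacent. It
contains the $1/3$-neighborhood of $h(N)$. Normalizing the numbers
$\max(t_v-1/3,0)$ gives barycentric coordinates, and hence a map $X\to|R|$. If
$h_v(x)>0$ and $x\in A_w$, then $v$ and $w$ are adjacent. So all such pairs
$(v,x)$ lie in a compact subset of $R$. It follows that the composition
$N\to X\to|R|$ is linearly homotopic to the map $\kappa$ built from a
sufficiently fine partition of unity. Thus it suffices to show that $h_*[P]=0$
in $K_1(X)$. If $|V|$ is odd, we add a zero coordinate to $h$ and replace $X$ by
$X\times[-1,1]$.

For a compact polyhedron $X\subset\R^{2l}$, Alexander duality is an isomorphism
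$K_1(X)\simeq\widetilde K^0(\R^{2l}\setminus X)$. It is the slant product with
the class of $c^+(t-y)$, where $c^+$ is the half-spin part of $c$. So it takes
$h_*[P]$ to the index of the family of Toeplitz operators
\[
P\,c^+(h-y)\,P,\qquad y\in\R^{2l}\setminus X;
\]
see \cite{BDF}. In our case $c(h-y)$ is self-adjoint and $|c(h-y)|\ge1/3$. By
\eqref{quarter}, its off-diagonal part with respect to $P$ has norm at most
$1/4$. Hence its diagonal part is invertible. The family therefore consists of
invertible operators, and $h_*[P]=0$.
\end{proof}

{\bf 2. Rational obstruction.} Modulo torsion, the number of steps depends only
on the dimension, and neither orthogonality nor a bound on the norm is needed.

\begin{Theo}\label{t5}
Let $P$ be a pseudodifferential idempotent on $N$ with $S(P)^q\subset R$. Then
the component of $\op{ch}\kappa_*[P]$ in $H_{2q-1}(|R|;\Q)$ is zero. In
particular, if $S(P)^m\subset R$, then $\kappa_*[P]$ has finite order.
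\end{Theo}

\begin{proof}
1) Let $\mathcal A=C^\infty(N)$. We use the normalized Hochschild complex
$C_k(\mathcal A)=\mathcal A\otimes(\mathcal A/\C)^{\otimes k}$, with algebraic
tensor products and with the usual operators, denoted in this proof by $b$ and
$B$. Let $\mathcal C$ be spanned by the tensors $a_0\otimes\dots\otimes a_k$ with
$\bigcap\op{supp}a_i=\emptyset$. It is preserved by $b$ and $B$.

The complex $(\mathcal C,b)$ is acyclic. Indeed, it is a complex of
$\mathcal A$-modules under multiplication in the first factor. The localization
of $\mathcal A$ at a point $x$ is the algebra of germs $\mathcal A_x$. The
localization $\mathcal C_x$ is the kernel of the surjection
$C(\mathcal A)_x\to C(\mathcal A_x)$. This surjection is a quasi-isomorphism,
since Hochschild homology commutes with localization \cite[1.1.17]{Lo}. So
$\mathcal C_x$ is acyclic for each $x$, and every maximal ideal of $\mathcal A$
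comes from a point.

2) On $\op{Im}P$ put $T(a)=PaP$ and $\Omega(a,a')=T(aa')-T(a)T(a')$. The latter
operator has order $-2$. Following Quillen \cite{Qu}, consider the cochains
\begin{align*}
\psi_{2k}(a_0,\dots,a_{2k})&=\op{Tr}\bigl(T(a_0)\,\Omega^k(a_1,\dots,a_{2k})\bigr),\\
\varphi_{2k-1}(a_0,\dots,a_{2k-1})&=\op{Tr}\Omega^k(a_0,\dots,a_{2k-1})
-\op{Tr}\Omega^k(a_{2k-1},a_0,\dots,a_{2k-2}),
\end{align*}
where $\Omega^k(a_1,\dots,a_{2k})=\Omega(a_1,a_2)\cdots\Omega(a_{2k-1},a_{2k})$.
For $2k>n$ they are defined on all chains. For every $k\ge1$ they are defined on
$\mathcal C$, because the operators are then smoothing. The identity
\[
\Omega(aa',a'')-\Omega(a,a'a'')=T(a)\Omega(a',a'')-\Omega(a,a')T(a'')
\]
and the cyclicity of the trace give, in both cases,
\begin{equation}\label{quillen}
\psi_{2k}\circ b=\varphi_{2k+1},\qquad \psi_{2k}\circ B=k\,\varphi_{2k-1}.
\end{equation}
Cyclicity is used only when both products are of trace class, and then it holds
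by Lidskii's theorem.

For $2k>n$, $\varphi_{2k-1}$ is Connes' cyclic cocycle of the Toeplitz
extension. We use two facts from \cite{Co}. First, its value on the Chern
character of an invertible matrix function $u$ is a nonzero constant times
$\op{ind}PuP$. Second, the map
\begin{equation}\label{hkr}
a_0\otimes\dots\otimes a_i\longmapsto\frac1{i!}\,a_0\,da_1\cdots da_i
\end{equation}
identifies the continuous odd periodic cyclic homology of $\mathcal A$ with
$H^{odd}(N;\C)$, and takes the Chern character to the usual one up to a nonzero
constant in each degree. The classes $\op{ch}u$ span $H^{odd}(N;\C)$. Hence on
$H^{2q-1}(N;\C)$ the functional $\varphi_{2k-1}$ is a nonzero multiple of the
pairing with $\op{ch}[P]$.

3) Put $S=S(P)$. Choose the partition of unity in \eqref{kappa} so fine that
\begin{equation}\label{fine}
(\op{supp}\chi_v\times\op{supp}\chi_w)\cap S^q\ne\emptyset
\quad\Longrightarrow\quad(v,w)\in R.
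\end{equation}
Let $\omega$ be an alternating simplicial $(2q-1)$-cocycle on $|R|$. Extend it by
zero to all tuples of points of $V$. Its coboundary $\delta\omega$ then vanishes
on the tuples that span simplices of $|R|$. Put
\[
z_{2q-1}=\sum\omega(v_0,\dots,v_{2q-1})\,\chi_{v_0}\otimes\dots\otimes\chi_{v_{2q-1}}.
\]
Since $\omega$ is alternating and $\sum\chi_v=1$, we have $bz_{2q-1}=0$ and
\[
Bz_{2q-1}=2q\,(1\otimes z_{2q-1})
=2q\sum\delta\omega(v_0,\dots,v_{2q})\,\chi_{v_0}\otimes\dots\otimes\chi_{v_{2q}}.
\]
By \eqref{fine} this chain lies in $\mathcal C$. By step 1 we can find in turn
$z_{2k+1}\in\mathcal C$, $k\ge q$, with $bz_{2k+1}=-Bz_{2k-1}$. The result is a
periodic cycle. The map \eqref{hkr} vanishes on $\mathcal C$, so it takes this
cycle to a nonzero multiple of the Whitney form that represents $\kappa^*\omega$.
By step 2 it remains to show that $\varphi_{2k+1}(z_{2k+1})=0$ for large $k$.

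4) For $k>q$, \eqref{quillen} gives
\[
\varphi_{2k+1}(z_{2k+1})=-\psi_{2k}(Bz_{2k-1})=-k\,\varphi_{2k-1}(z_{2k-1}).
\]
For $k=q$ the first equality still holds. When we expand $\Omega^q$, the terms
containing some $T(\chi_v\chi_w)$ cancel, because $\delta\omega$ is alternating.
Hence
\[
\varphi_{2q+1}(z_{2q+1})=\pm2q\sum\delta\omega(v_0,\dots,v_{2q})
\op{Tr}\bigl(\chi_{v_0}P\chi_{v_1}P\cdots\chi_{v_{2q}}P\bigr),
\]
where we sum over the tuples with $\delta\omega\ne0$. Suppose that one of these
traces is nonzero. Then the support of the kernel meets the diagonal. So there
are points $x_i\in\op{supp}\chi_{v_i}$ that form a closed chain of $2q+1$ steps
of $S$. Any two of them are at most $q$ steps apart. By \eqref{fine} the $v_i$
span a simplex of $|R|$, and so $\delta\omega(v_0,\dots,v_{2q})=0$, a
contradiction. The sum therefore vanishes.

Finally, $\op{ch}[P]$ has components only in the degrees $2q-1$ with $q\le m$,
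and the kernel of the Chern character is the torsion subgroup.
\end{proof}

Theorems \ref{t3}, \ref{t4} and \ref{t5}, together with \eqref{same}, give the
criterion announced in the Introduction.

\begin{Cor}
1) $o_R(D)=0$ if and only if there is a compact set $C\subset R$ such that, for
every $k$, $D$ has an elliptic problem with a projection $P$ satisfying
$S(P)^k\subset C$.

2) $o_R(D)$ has finite order if and only if some direct sum
$D\oplus\dots\oplus D$ has an elliptic problem with $S(P)^m\subset R$.
\end{Cor}

\section{Filling radius}\label{s6}

Let $d$ be a continuous pseudometric on $N$, and let $R_r=\{d<r\}$. Then $|R_r|$
is the Vietoris--Rips complex of $(N,d)$. Put
\[
r_\Z(D)=\inf\{r:o_{R_r}(D)=0\},\qquad
r_\Q(D)=\inf\{r:o_{R_r}(D)\text{ has finite order}\}.
\]
These numbers depend only on $d$ and on the Atiyah--Bott class. On the analytic
side, put
\[
\rho_k(D)=\inf_P\ \max_{S(P)^k}d,\qquad\rho(D)=\rho_1(D),
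\]
where the infimum is over all elliptic problems \eqref{bvp} in which $P$ is a
projection. The sequence $\rho_k(D)$ is nondecreasing, and
$\rho_k(D)\le k\rho(D)$.

\begin{Theo}\label{t6}
1) One has $\lim_{k\to\infty}\rho_k(D)=r_\Z(D)$ and $\rho_m(D)\ge r_\Q(D)$. In
particular,
\[
\frac1m\,r_\Q(D)\le\rho(D)\le r_\Z(D).
\]

2) Suppose that, for all $s>0$, an open ball of radius $3s$ contains at most
$\ell$ points with mutual distances at least $s$. Then
$r_\Z(D)\le40\,\ell\,\rho(D)$.
\end{Theo}

\begin{proof}
1) Theorem \ref{t3} gives $\rho_k\le r_\Z$ for all $k$, and Theorem \ref{t5}
gives $\rho_m\ge r_\Q$. If $\lim\rho_k<r'<r$, apply Theorem \ref{t4} to
$C=\{d\le r'\}\subset R_r$. It gives $r_\Z\le r$.

2) Let $s>8\ell\rho(D)$. Choose an elliptic problem with $d<s$ on
$S(P)^{8\ell}$. Let $V$ be a maximal set with mutual distances at least $s$, and
let $A_v$ be the closed ball of radius $s$ about $v$. Adjacent points satisfy
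$d(v,w)<3s$. So Proposition \ref{cover} applies with $R=R_{5s}$, and
$r_\Z(D)\le5s$.
\end{proof}

\begin{Cor}\label{maps}
Let $f:N\to X$ be a continuous map onto a compact polyhedron. The following
conditions are equivalent:

1) $f_*o(D)=0$ in $K_1(X)$;

2) every neighborhood of the set $\{f(x)=f(x')\}$ contains the support of an
elliptic problem for $D$ in which $P$ is a projection.
\end{Cor}

\begin{proof}
Theorem \ref{t2} shows that 1) implies 2). Conversely, embed $X$ in $\R^p$ and
put $d(x,x')=|f(x)-f(x')|$. Condition 2) says that $\rho(D)=0$. By Theorem
\ref{t6} with $\ell=7^p$, we have $o_{R_r}(D)=0$ for all $r>0$. For small $r$,
the affine extension of $f$ maps $|R_r|$ into a neighborhood that retracts onto
$X$. The resulting composition $N\to|R_r|\to X$ is homotopic to $f$.
\end{proof}

Taking $f=\op{id}$, we see that for a Riemannian distance $\rho(D)=0$ if and
only if the Atiyah--Bott obstruction vanishes. For a smooth fibration $\pi$,
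condition 1) is Poincar\'e dual to the condition $\pi_![\sigma(D)|_N]=0$ of
\cite{SS}. Note that our projections are $\psi$DO's on $N$ concentrated near the
fibers, whereas those of \cite{SS} are families of operators in the fibers.

We now turn to examples. The filling radius $\op{FillRad}(N;\mathbb A)$ of a
closed connected oriented Riemannian manifold, for $\mathbb A=\Z$ or $\Q$, is the
infimum of those $r$ for which its fundamental class vanishes in the
$r$-neighborhood of $N$ in $L^\infty(N)$, see \cite{Gr}. These neighborhoods are
homotopy equivalent to the complexes $|R_{2r}|$, compatibly with inclusions
\cite{LMO}. Thus the fundamental class dies in $|R_r|$ at the scale
$2\op{FillRad}(N;\mathbb A)$.

\vspace{0.3cm}\noindent{\bf Example 1.} (The Dirac operator.) Let $D$ be the
chiral Dirac operator on a spin manifold of dimension $2m$ with connected
boundary, and let $d$ be the Riemannian distance of $N$. Then
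$\op{ch}o(D)=\pm\widehat A(N)\cap[N]$. Hence
$r_\Q(D)\ge2\op{FillRad}(N;\Q)$, and
\[
\rho(D)\ge\frac2m\op{FillRad}(N;\Q).
\]
If $\widehat A(N)=1$, for instance if $N$ is stably parallelizable, then
$r_\Q(D)=2\op{FillRad}(N;\Q)$. Theorem \ref{t6} then expresses the filling radius
in terms of boundary value problems:
\[
2\op{FillRad}(N;\Q)=\inf_{l\ge1}\rho_m(D^{\oplus l}).
\]

\vspace{0.3cm}\noindent{\bf Example 2.} (A bound for all operators.) Let $M$ be
connected and Riemannian, let $d$ be the distance in $M$, and let
$\op{inrad}M$ be the largest distance from a point of $M$ to $N$. Then every
elliptic operator satisfies
\[
\rho(D)\le2\op{inrad}M.
\]
Indeed, for $r>2\op{inrad}M$ the open balls of radius $r/2$ centered on $N$ cover
$M$. A finite subordinate partition of unity gives a map $M\to|R_r|$ whose
restriction to $N$ is linearly homotopic to $\kappa$. Since $o(D)$ vanishes in
$K_1(M)$, we get $o_{R_r}(D)=0$.

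Equality holds for the Dirac operator on $[0,L]\times Y^{2m-1}$, where $Y$ is a
closed connected spin manifold and $mL\le2\op{FillRad}(Y;\Q)$. A projection with
$d<L$ on its support would split into projections on the two ends, and each of
them would contradict Theorem \ref{t5}.

\vspace{0.3cm}\noindent{\bf Example 3.} (The ball.) Let $N$ be the unit sphere
$S^{2m-1}$ with its geodesic distance, and let $D$ be any operator with
$o(D)\ne0$ in $K_1(N)=\Z$. Put $\alpha=\arccos(-\frac1{2m})$. We follow Katz's
computation of the filling radius \cite{Ka}. A finite set of diameter less than
$\alpha$ lies in an open hemisphere. So for $r\le\alpha$, affine extension
followed by radial projection is a left homotopy inverse of $\kappa$. For
$r>\alpha$, the vertices of an inscribed regular simplex span a simplex of
$|R_r|$, and the open $\alpha$-balls about them cover $N$. Then $\kappa$ is
linearly homotopic to a map into this simplex. Thus $r_\Q=r_\Z=\alpha$, and
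\[
\rho_k(D)=\arccos\Bigl(-\frac1{2m}\Bigr)\qquad\text{for all }k\ge m.
\]
For the Cauchy--Riemann operator in the disk this gives $\rho(D)=2\pi/3$. In
other words, the Szeg\H o projection can be changed by a smooth kernel into a
projection of propagation $2\pi/3+\eps$, but not into an idempotent of
propagation less than $2\pi/3$.

\vspace{0.3cm}\noindent{\bf Example 4.} (The Hirzebruch operator.) Let $D$ be the
Hirzebruch operator on an oriented $4$-manifold with connected boundary, and let
$d$ be the Riemannian distance of $N$. Then
\[
\op{FillRad}(N;\Q)\le\rho(D)\le2\op{FillRad}(N;\Z)\le C_0\op{vol}(N)^{1/3},
\]
with a universal constant $C_0$. The first inequality is obtained as in
Example~1, and the last is Gromov's \cite{Gr}. For the middle one, note that
oriented bordism coincides with integral homology in degree $3$. So for
$r>2\op{FillRad}(N;\Z)$ the map $\kappa$ extends to an oriented $4$-manifold $M'$
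with boundary $N$. The Hirzebruch operator of $M'$ has the same class $o(D)$,
which therefore vanishes in $K_1(M')$.

Finally, let $N=X\times Y^{4l}$, where $X$ is a circle of length $L$ and $Y$ has
nonzero signature. As in \cite[Example 4]{SS}, the obstruction of the Hirzebruch
operator has nonzero image in $K_1(X)$. Let $d$ be the distance along $X$. The
projection onto $X$ induces a homotopy equivalence of Vietoris--Rips complexes,
with any set-theoretic section as an inverse. By Example~3, Theorem \ref{t3}, and
Theorem \ref{t5} with $q=1$, the least possible propagation along the base is
$\rho(D)=L/3$.

\begin{Rem}
We do not know whether the factor $1/m$ in Theorem \ref{t6} is optimal for
$m\ge2$. Nor do we know whether the constant in part 2) can be chosen to depend
on the dimension alone.
\end{Rem}

\section{Appendix}

Here we construct the sections of Lemma \ref{packets} and prove the relations
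\eqref{comp}.

\begin{proof}[Proof of Lemma \ref{packets}]
Work in a coordinate chart inside the given open set, with $E$ trivialized.
Choose $\xi\ne0$ and a nonzero vector $v\in\op{Im}\sigma(Q)(0,\xi)$. Put
$x_k=(1/k,0,\dots,0)$ and $r_k=1/(10k^2)$. The closed balls of radius $2r_k$
about the $x_k$ are disjoint. Fix a nonzero $\chi\in C_c^\infty(\{|x|<1\})$, and
for large $k$ put
\[
w_k(x)=r_k^{-n/2}\chi\Bigl(\frac{x-x_k}{r_k}\Bigr)e^{ik^3x\xi}\,v.
\]
The $L^2$-norms of the $w_k$ tend to a positive limit, and their $C^s$-norms grow
polynomially. Their supports shrink to $0$. Since $k^3r_k=k/10\to\infty$, their
Fourier transforms concentrate at infinity in the direction $\xi$. Hence
$\|Qw_k-w_k\|\to0$, as in the usual computation of the norm of a $\psi$DO modulo
compact operators.

Off the diagonal, the derivatives of total order $l$ of the kernel of $Q$ are
$O(|x-x'|^{-n-l})$. For $x$ outside the ball of radius $\frac32r_k$ about $x_k$,
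integrate by parts $L$ times in $Qw_k(x)$. This gives
\[
|\partial^\alpha Qw_k(x)|\le C_{\alpha,L}\,r_k^{-n/2-|\alpha|}(k^3r_k)^{-L}.
\]
Multiply $Qw_k$ by a rescaled cutoff that equals $1$ on this ball and is supported
in the ball of radius $2r_k$, and normalize. We get sections
$e_k^+=c_kQw_k+O(k^{-\infty})$, where the $c_k$ are bounded and the error
estimate holds in every $C^s$-norm. Properties a) and c) follow, since $Q^2=Q$.
Property b) follows by integrating by parts in $\langle Qu,w_k\rangle$.

The sections $e_k^-$ are constructed in the same way from $1-Q$ and the points
$-x_k$. Finally, shift the index so that it starts at $1$.
\end{proof}

\begin{proof}[Proof of \eqref{comp}]
Put $A=2Q_W-1$ and $A'=2Q-1$. We must show that $AJ+JA$ and $A\iota-\iota A'$
have order $-1$.

1) Choose real smooth functions $g_i$ on $W$, constant on the normal disks
$\{|y|\le1\}$, with $\sum g_i^2=1$. Let $g_0$ vanish on these disks, and let each
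of the others be supported in $\{|y|\le2\}$ over a coordinate chart of $N$. They
commute with $J$ and $\iota$. Modulo order $-1$ we have $A=\sum g_iAg_i$, and
likewise for $A'$. The term with $g_0$ is covered by the ordinary symbol
calculus, because $g_0J$ is a bundle map and $g_0\iota=0$.

For each of the other terms we replace $a$ and $\varphi$ by $g_i^2a$ and
$g_i^2\varphi$, and cut off $J$ in the region $|y|>2$. This preserves
\eqref{symb}. We may thus work on a torus, with variables $z=(x,y)$ and
frequencies $\zeta=(\xi,\eta)\in\Z^{n+c}$. The operator $J$ acts in $y$ and does
not depend on $x$. Homogeneous symbols are given the value $0$ at the origin.

2) Write $\op{Op}(r)e^{iz\zeta}=r(z,\zeta)e^{iz\zeta}$. Estimates of symbols below
include all their derivatives in $z$. If $r=O(\langle\zeta\rangle^l)$, then
$\op{Op}(r)$ has order $l$, by Peetre's inequality and Schur's test. The symbol
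of $\op{Op}(r)\op{Op}(r')-\op{Op}(rr')$ is
\begin{equation}\label{defect}
\sum_\theta\bigl(r(z,\zeta+\theta)-r(z,\zeta)\bigr)\,\widehat{r'}(\theta,\zeta)\,e^{iz\theta},
\end{equation}
where the hat denotes Fourier coefficients in $z$.

Write $J=\op{Op}(\sigma)$, so that $\sigma=\sigma(J)+O(\langle\eta\rangle^{-1})$,
and put $a_1=a-a_0$. Homogeneity and the mean value theorem give
\begin{gather*}
a_1=O\bigl(\langle\eta\rangle/\langle\zeta\rangle\bigr),\qquad
a(z,\zeta+\theta)-a(z,\zeta)=O\bigl(\langle\theta\rangle/\langle\zeta\rangle\bigr),\\
\sigma(z,\zeta+\theta)-\sigma(z,\zeta)=O\bigl(\langle\theta\rangle/\langle\eta\rangle\bigr).
\end{gather*}
By \eqref{defect}, the operators $\op{Op}(a)J-\op{Op}(a\sigma)$ and
$J\op{Op}(a_1)-\op{Op}(\sigma a_1)$ have order $-1$. Also
$\op{Op}(a_0\sigma)=\op{Op}(a_0)J$ exactly, because $a_0$ is independent of
$\eta$ and $\sigma$ is independent of $x$. Hence, modulo order $-1$,
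\[
AJ+JA=\op{Op}(a_0)J+J\op{Op}(a_0)+\op{Op}(a_1\sigma+\sigma a_1).
\]
The first two terms cancel by the second identity in \eqref{symb}. Both $a$ and
$a_0$ anticommute with $\sigma(J)$, so $a_1$ does too. Therefore
$a_1\sigma+\sigma a_1=O(\langle\zeta\rangle^{-1})$, and $AJ+JA$ has order $-1$.

3) By the third identity in \eqref{symb}, the operator
$\op{Op}(a)\iota-\iota\op{Op}(\varphi)$ takes $e^{ix\xi}$ to
\[
e^{ix\xi}\sum_\eta a_1(z,\xi,\eta)\,\widehat e(\eta)\,e^{iy\eta}.
\]
Since $\widehat e$ decays rapidly, the sum is $O(\langle\xi\rangle^{-1})$. By the
same Schur estimate, $A\iota-\iota A'$ has order $-1$.
\end{proof}

\end{document}
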